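\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conj}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\dd}{\,{\rm d}}

\title[Derivatives of generalised entropies]{Only the quadratic entropy is completely monotone along the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the signs of the time derivatives of $\int\Phi(p_t)$, where $p_t$ solves the heat equation. They alternate when $\Phi(u)=u^2$, and Wu, Yu and Guo conjectured that they do so for the Tsallis entropies of order $\alpha\in(1,2)$. The counterexample of Gu and Sellke for the Shannon entropy excludes the orders close to $1$. We prove that there is no example besides the quadratic one, and that a single derivative detects this: if the tenth derivative has the expected sign for all initial data, then $\Phi$ is a polynomial of degree at most two.

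The conjecture thus fails for every $\alpha\in(1,2)$, at an order which stays bounded as $\alpha\to2$. We also deduce that no R\'enyi entropy of order $\alpha\in(0,\infty)$ is completely monotone, and that complete monotonicity still fails for log-concave data. The computations can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalised entropies along the heat flow}

Let $\mu$ be a compactly supported probability measure on $\R^d$ and let $\gamma_t$ be the centred Gaussian density with covariance $tI_d$. The density $p_t=\mu*\gamma_t$ solves $\partial_tp_t=\frac12\Delta p_t$. We consider
\[
F_\Phi(\mu,t)=\int_{\R^d}\Phi(p_t(x))\dd x,\qquad t>0 .
\]
We call $\Phi\in C^\infty(0,\infty)$ \emph{admissible} if there is $\varepsilon>0$ such that $u^j\Phi^{(j)}(u)=O(u^\varepsilon)$ as $u\to0$, for every $j\ge0$. Then $F_\Phi(\mu,\cdot)$ is finite and smooth, and for $k\ge1$ one may ask whether
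\begin{equation}\tag{$S_k$}
(-1)^k\,\partial_t^kF_\Phi(\mu,t)\ge0\quad\text{for all $\mu$ and all $t>0$.}
\end{equation}
The entropy $-F_\Phi$ is said to be \emph{completely monotone} if $(S_k)$ holds for every $k\geq 1$. The main examples are
\[
\Phi_\alpha(u)=\frac{u^\alpha-u}{\alpha-1}\quad(\alpha>0,\ \alpha\ne1),\qquad \Phi_1(u)=u\log u .
\]
They give the Tsallis entropies $T_\alpha=-F_{\Phi_\alpha}$, of which $T_1$ is the Shannon entropy. The R\'enyi entropies are $h_\alpha=\frac1{1-\alpha}\log\int p_t^\alpha$, with $h_1=T_1$.

The question goes back to McKean \cite{McK}. For the Shannon entropy on the line, Cheng and Geng \cite{CG} proved $(S_3)$ and $(S_4)$ and conjectured all the other inequalities. Gu and Sellke \cite{GS} recently disproved $(S_5)$. They also showed that complete monotonicity fails for some log-concave law, and explicit log-concave counterexamples were then given in \cite{ZFGW2}.

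For the Tsallis entropies on the line, Hung \cite{Hung} proved $(S_2)$ for $0<\alpha\le3$ and $(S_3)$ for $0.39\le\alpha\le2$. Wu, Yu and Guo \cite{WYG} proved $(S_4)$ for $0.93\le\alpha\le2$. As reported in \cite{WYG}, Hung also verified $(S_5)$ numerically for $1.55\le\alpha<2$. We refer to \cite{Sun,WY} for results in higher dimension and on manifolds. The case $\alpha=2$ is simple, because
\begin{equation}\label{eq:planch}
(-1)^k\partial_t^k\int p_t^2=(2\pi)^{-d}\int|\xi|^{2k}|\hat\mu(\xi)|^2e^{-t|\xi|^2}\dd\xi\ge0 .
\end{equation}
These facts led to the following statement.

\begin{conj}[{\cite[Conjecture 1]{WYG}}]
On the line, $T_\alpha$ is completely monotone for $\alpha\in(1,2)$.
\end{conj}

By continuity in $\alpha$, the example of \cite{GS} refutes this when $\alpha$ is close to $1$. It does not decide the rest of the interval, and in particular the orders close to $2$, where the entropy is a small perturbation of \eqref{eq:planch}. A second problem, \cite[Question 1]{WYG}, concerns the set of orders for which $h_\alpha$ is completely monotone. Both belong to a broader question: which entropies are completely monotone?

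\subsection{Our contribution}

Our main result answers this question for all admissible $\Phi$.

\begin{theorem}\label{main}
Let $d\ge1$ and $k\ge10$, and let $\Phi$ be admissible. Then $(S_k)$ holds if and only if $\Phi(u)=au^2+bu$ with $a\ge0$ and $b\in\R$.
\end{theorem}

\begin{remark}
The order does not depend on $\Phi$. Although the inequality \eqref{eq:planch} is strict for every $\mu$, at order ten it survives no non-quadratic perturbation of $u^2$, however small.
\end{remark}

\begin{remark}
We do not claim that ten is optimal. By \cite{CG}, the least order at which the theorem holds on the line is at least five.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{main}}

We test $(S_k)$ on polynomials of degree less than $k$, on which the quadratic part of $\Phi$ has no effect. There are three steps.
\begin{itemize}
\item We pass to periodic data. The set of functions satisfying $(S_k)$ becomes a convex cone which is invariant under $\Phi\mapsto\Phi(c+\lambda\,\cdot)$.
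\item The inequalities of order at most six bound the growth of $\Phi$ and force $\Phi'''\le0$. If $\Phi'''\not\equiv0$, a superposition of the functions $\Phi(c+\lambda\,\cdot)$ then has the same third derivative as $-u^2\log u$.
\item For this one function we compute the derivatives along the flow of a quartic by an inductive formula. The tenth derivative has the wrong sign at $x^4+12x^2+25$.
\end{itemize}
Periodic data with resonant frequencies were used for the Shannon entropy in \cite{ZFGW1}. Test functions which behave locally like powers were used to exclude entropies for thin film and related equations in \cite{Lau,JM}.

\subsection{Structure of the paper}

In Section \ref{sec:conj} we introduce the periodic problem and draw the consequences of its solution. Section \ref{sec:rigid} solves it. The appendices contain the polynomials given by the inductive formula and the routine passage from $\R^d$ to periodic data.

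\section{The conjecture for Tsallis and R\'enyi entropies}\label{sec:conj}

\subsection{Background on periodic data}

Let $\D$ denote differentiation along the one-dimensional heat equation, so that $\D v^{(j)}=\frac12v^{(j+2)}$. For a smooth positive function $v$ and $k\ge1$, the chain rule gives
\begin{equation}\label{eq:faa}
\D^k\Phi[v]=\frac{k!}{2^k}\sum_{j=1}^k\frac{\Phi^{(j)}(v)}{j!}\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}\ \prod_{i=1}^j\frac{v^{(2k_i)}}{k_i!}.
\end{equation}
The letter $w$ always denotes a smooth positive periodic function on $\R$, of arbitrary period. We write $w_t=w*\gamma_t$, and $\langle\cdot\rangle$ for the mean over a period. Thus $\partial_t^k\langle\Phi(w_t)\rangle=\langle\D^k\Phi[w_t]\rangle$.

\begin{definition}
For $k\ge1$, let $\Cn_k$ be the set of all $\Phi\in C^\infty(0,\infty)$ such that $(-1)^k\langle\D^k\Phi[w]\rangle\ge0$ for every $w$.
\end{definition}

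No condition at $0$ is imposed here. The next result is proved in Appendix \ref{app:transfer}.

\begin{proposition}\label{transfer}
Let $\Phi$ be admissible and $k\ge1$.
\begin{enumerate}
\item If $(S_k)$ holds in some dimension, then $\Phi\in\Cn_k$. For $d=1$ the converse is true.
\item Let $\alpha\neq1$. If in some dimension $(-1)^{k-1}\partial_t^kh_\alpha(\mu,t)\ge0$ for all $\mu$ and $t$, then $\frac{(-1)^k}{\alpha-1}\partial_t^k\log\langle w_t^\alpha\rangle\ge0$ for all $w$ and $t\ge0$.
\item For $t>0$ and $j\geq0$, the map $\mu\mapsto\partial_t^jF_\Phi(\mu,t)$ is weakly continuous on the probability measures carried by a fixed compact set.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{cone}
The set $\Cn_k$ is a convex cone which contains the convex polynomials of degree at most two. It is closed in $C^\infty(0,\infty)$ and invariant under $\Phi\mapsto\Phi(c+\lambda\,\cdot)$ for $c\ge0$, $\lambda>0$. Moreover $\Cn_{k+1}\subset\Cn_k$.
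\end{lemma}

\begin{proof}
Affine functions contribute nothing to $(-1)^k\langle\D^k\Phi[w]\rangle$, and $u^2$ contributes $\langle(w^{(k)})^2\rangle$. Convexity and closedness follow from \eqref{eq:faa}. The invariance holds because $c+\lambda w_t$ is again a positive periodic solution. If $\Phi\in\Cn_{k+1}$, then $(-1)^k\partial_t^k\langle\Phi(w_t)\rangle$ is non-increasing and tends to $0$ as $t\to\infty$, so it is non-negative.
\end{proof}

The periodic form of the main result is proved in Section \ref{sec:rigid}.

\begin{theorem}\label{periodic}
Every element of $\Cn_{10}$ is a convex polynomial of degree at most two.
\end{theorem}

Theorem \ref{main} follows from this, Proposition \ref{transfer}(1), Lemma \ref{cone} and \eqref{eq:planch}.

\subsection{Our results regarding the conjecture}

We first settle the two problems from \cite{WYG} for each $\alpha\in(0,\infty)$.

\begin{theorem}\label{TR}
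Let $d\ge1$, $k\ge10$ and $\alpha\in(0,\infty)$. Let $H$ be either $T_\alpha$ with $\alpha\ne2$, or $h_\alpha$. There are a compactly supported probability measure $\mu$ on $\R^d$ and $t>0$ such that
\[
(-1)^{k-1}\partial_t^kH(\mu,t)<0 .
\]
\end{theorem}

Log-concavity of the data does not restore complete monotonicity. For $\alpha=1$ this is due to Gu and Sellke \cite{GS}.

\begin{theorem}\label{LC}
Let $H$ be as in Theorem \ref{TR}. There are a log-concave probability measure $\nu$ on $\R$, an integer $k\geq1$ and $t>0$ such that $(-1)^{k-1}\partial_t^kH(\nu,t)<0$.
\end{theorem}

The invariance in Lemma \ref{cone} also gives information below order ten.

\begin{proposition}\label{interval}
Let $d=1$, $k\ge1$ and $0<\alpha<\beta<2$. If $(S_k)$ holds for $\Phi_\alpha$, then it holds for $\Phi_\beta$.
\end{proposition}

\begin{remark}
Hence the inequalities of \cite{CG} imply $(S_3)$ and $(S_4)$ for all $\alpha\in[1,2]$, with no further sum-of-squares computation. In the other direction, \cite{GS} implies that $(S_5)$ fails for all $\alpha\le1$.
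\end{remark}

Finally, the obstruction is local, so curvature and confinement cannot remove it.

\begin{corollary}\label{manifold}
Let $(M,g)$ be a closed Riemannian manifold of positive dimension and $V\in C^\infty(M)$. Let $P_t$ be generated by $L=\frac12(\Delta-\nabla V\cdot\nabla)$, and put $m=e^{-V}{\rm vol}$. Let $\Phi\in C^\infty(0,\infty)$ and $k\ge10$. If $(-1)^k\partial_t^k\int\Phi(P_tf)\dd m\ge0$ for all smooth $f>0$ and all $t>0$, then $\Phi$ is a polynomial of degree at most two.
\end{corollary}

\subsection{Proofs of these results}

\begin{proof}[Proof of Theorem \ref{TR}]
For $T_\alpha$, and hence for $h_1$, this is Theorem \ref{main}. Let $\alpha\ne1$ and suppose that the statement fails for $h_\alpha$. Then Proposition \ref{transfer}(2) applies.

Assume first that $\alpha\neq2$. By Theorem \ref{periodic} there is $w$ with $(-1)^k\langle\D^k\Phi_\alpha[w]\rangle<0$. Keep a large number of periods of $w$ and join both ends to the constant $1$ in a fixed smooth way. This gives $v>0$ such that $v-1$ has compact support and $(-1)^k\int\D^k\Phi_\alpha[v]<0$. Let $\tilde w$ be the $\ell$-periodic function equal to $v$ on $[-\ell/2,\ell/2]$, with $\ell$ large. At $t=0$ we have $\langle\tilde w_t^\alpha\rangle=1+O(\ell^{-1})$, and each time derivative of this mean is $O(\ell^{-1})$. Therefore
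\[
\frac{(-1)^k}{\alpha-1}\,\partial_t^k\log\langle\tilde w_t^\alpha\rangle\Big|_{t=0}=\frac{(-1)^k}{\ell}\int\D^k\Phi_\alpha[v]+O(\ell^{-2}),
\]
which is negative for large $\ell$. This is a contradiction.

If $\alpha=2$, the inequality of order $k$ implies that of order $4$, as in Lemma \ref{cone}. Take $w=1+\sqrt{2/3}\cos x$. Then $\langle w_t^2\rangle=1+z$ with $z=e^{-t}/3$, and
\[
\partial_t^4\log(1+z)=\frac{z(1-4z+z^2)}{(1+z)^4}
\]
is negative at $t=0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LC}]
Take $\mu$ from Theorem \ref{TR}, with $d=1$. By Proposition \ref{transfer}(3) we may assume that $\mu=\sum_{i=1}^N m_i\delta_{x_i}$, with $m_i>0$ and $x_1<\dots<x_N$.

We claim that $H(\mu,\cdot)$ is real analytic on $(0,\infty)$. Let $t$ range over a small complex disc centred at $t_0>0$. For all large $x$, uniformly in $t$, we have $p_t(x)=m_N\gamma_t(x-x_N)(1+e)$ with $|e|\le\frac12$. The same holds near $-\infty$ with $x_1$. On the remaining compact interval, $p_t$ is uniformly close to $p_{t_0}>0$ once the disc is shrunk. So $\log p_t(x)$ is holomorphic in $t$ for every real $x$, and $p_t^\alpha$ and $p_t\log p_t$ have uniform Gaussian bounds. The claim follows.

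Next, $(\log p_T)''(x)=-T^{-1}+T^{-2}\sigma^2(x)$, where $\sigma^2(x)$ is the variance of a law on $[x_1,x_N]$. Hence $\nu=\mu*\gamma_T$ is log-concave for $T>(x_N-x_1)^2$, and $H(\nu,t)=H(\mu,T+t)$.

Put $J=\partial_tH(\mu,\cdot)$, and suppose that $(-1)^nJ^{(n)}\ge0$ on $(T,\infty)$ for all $n\ge0$. Let $(T_0,\infty)\subset(0,\infty)$ be the largest open half-line with this property. By the choice of $\mu$ we have $T_0>0$. The Taylor series of $J$ in powers of $T_0-t$ has non-negative coefficients. The property therefore extends to the left of $T_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interval}]
Membership of $\Phi$ in $\Cn_k$ depends only on $\Phi''$, and $\Phi_\alpha''=\alpha u^{\alpha-2}$. For some $C>0$,
\[
u^{\beta-2}=C\int_0^\infty(u+c)^{\alpha-2}c^{\beta-\alpha-1}\dd c,
\]
with convergence in $C^\infty(0,\infty)$. We conclude by Lemma \ref{cone} and Proposition \ref{transfer}(1).
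\end{proof}

\begin{proof}[Proof of Corollary \ref{manifold}]
Fix $w$ and a smooth function $0\le\chi\le1$ supported in a chart. Put $f_\delta=1+\chi(x)(w(x_1/\delta)-1)$. For $j\ge1$,
\[
\delta^{2j}L^jf_\delta=(g^{11}/2)^j\chi(x)\,w^{(2j)}(x_1/\delta)+O(\delta).
\]
Set $I(\theta)=(-1)^k\langle\D^k\Phi[1+\theta(w-1)]\rangle$ for $0\le\theta\le1$. By the chain rule and periodic averaging,
\[
0\le\lim_{\delta\to0}(-1)^k\delta^{2k}\,\partial_t^k\Big|_{t=0}\int\Phi(P_tf_\delta)\dd m=\int(g^{11})^kI(\chi)\dd m .
\]
Letting $\chi$ tend to the indicator function of a ball gives $I(1)\ge0$, since $I(0)=0$. So $\Phi\in\Cn_k$, and Theorem \ref{periodic} applies.
\end{proof}

\section{Rigidity at order ten}\label{sec:rigid}

This section proves Theorem \ref{periodic}. When the integral converges absolutely, we write
\[
\Lambda_k(\Phi,v)=(-1)^k\int_\R\D^k\Phi[v]\dd x .
\]

\subsection{Two families of test functions}

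\begin{lemma}\label{tests}
Let $\Phi\in\Cn_k$. Then $\Lambda_k(\Phi,v)\ge0$ in each of the following cases.
\begin{enumerate}
\item The function $v$ is smooth and positive, has positive limits at $\pm\infty$, and all its derivatives decay exponentially.
\item The function $v$ is a positive polynomial of degree $2n\geq2$ with $3n<k$, and
\begin{equation}\label{eq:symbol}
\Phi^{(j)}(u)=O(u^{3-j})\quad\text{as }u\to\infty,\text{ for every }j\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $v>0$ is constant near $+\infty$ and near $-\infty$. Restrict it to a large interval and extend it by successive reflections. This gives a smooth periodic function. Since \eqref{eq:faa} contains only derivatives of even order, we get $\Lambda_k(\Phi,v)\ge0$. Case (1) follows by cutting $v$ off to its limits.

In case (2), let $0\le\chi\le1$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
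\[
v_R=\chi(x/R)\,v+(1-\chi(x/R))R^{2n},
\]
so that $\Lambda_k(\Phi,v_R)\ge0$. On $R\le|x|\le2R$, the function $v_R$ is comparable to $R^{2n}$ and $v_R^{(i)}=O(R^{2n-i})$. By \eqref{eq:faa} and \eqref{eq:symbol}, $\D^k\Phi[v_R]=O(R^{6n-2k})$ there. Likewise $\D^k\Phi[v]=O(|x|^{6n-2k})$ at infinity. As $6n-2k\le-2$, we obtain $\Lambda_k(\Phi,v_R)\to\Lambda_k(\Phi,v)$.
\end{proof}

\subsection{The growth of $\Phi$}

Polynomial tests require a bound at infinity. It comes from the second derivative in time.

\begin{lemma}\label{growth}
If $\Phi\in\Cn_2$, then $\Phi$ is convex and $\Phi''(u)=O(u)$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Since $\Phi\in\Cn_1$, we have $\langle\Phi''(w)w'^2\rangle\ge0$ for all $w$, so $\Phi''\ge0$. After adding $u^2/2$ to $\Phi$, we may assume that $\varphi=\Phi''>0$.

For $T>0$, choose a smooth function $\xi$ on $[-1,T+1]$ which is positive in the interior, equals $1$ on $[0,T]$ and has simple zeros at both ends. We take its profiles on the two end intervals independent of $T$. Put
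\[
W(u)=\big(u/\varphi(u)\big)^{1/3}\xi(\log u),\qquad e^{-1}\le u\le e^{T+1}.
\]
The solution of $v'=W(v)$, $v(0)=1$, falls under Lemma \ref{tests}(1). Integrating by parts and substituting $u=v(x)$ gives
\begin{align*}
0\le4\Lambda_2(\Phi,v)&=\int\big(2\varphi(v)v''^2+\varphi'(v)v'^2v''\big)\dd x\\
&=\int\big(2\varphi WW'^2+\varphi'W^2W'\big)\dd u .
\end{align*}
With $\eta=\varphi^{1/2}W^{3/2}$, the last integrand equals $\eta'^2-\frac19(\eta'+\eta\varphi'/\varphi)^2$. Now $\eta=\sqrt u\,\zeta(\log u)$, where $\zeta=\xi^{3/2}$. In terms of $s=\log u$ and $\psi(s)=\log\varphi(e^s)$, the inequality reads
\[
\int\Big(\big(\psi'+\tfrac12\big)\zeta+\zeta'\Big)^2\dd s\le9\int\Big(\frac\zeta2+\zeta'\Big)^2\dd s=\frac{9T}4+C,
\]
where $C$ does not depend on $T$. Restrict the left side to $[0,T]$ and use the Cauchy--Schwarz inequality:
\[
\psi(T)-\psi(0)+\frac T2\le\sqrt{T\Big(\frac{9T}4+C\Big)}\le\frac{3T}2+\frac C3 .
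\]
Hence $\varphi(e^T)=O(e^T)$.
\end{proof}

To control the higher derivatives we average over dilations. Let $\rho$ be a smooth probability density with compact support in $(0,\infty)$, and set
\[
\Phi^\rho(u)=\int\Phi(\lambda u)\rho(\lambda)\dd\lambda .
\]
By Lemma \ref{cone}, $\Phi\in\Cn_k$ implies $\Phi^\rho\in\Cn_k$. Also $\Phi^\rho\to\Phi$ in $C^\infty(0,\infty)$ when the support of $\rho$ shrinks to $\{1\}$. For $0\le i\le j$, integration by parts gives
\begin{equation}\label{eq:moll}
u^{j-i}(\Phi^\rho)^{(j)}(u)=\int\Phi^{(i)}(\lambda u)\,(-\partial_\lambda)^{j-i}\big(\lambda^j\rho(\lambda)\big)\dd\lambda .
\end{equation}
Taking $i=0$ and using Lemma \ref{growth}, we see that $\Phi^\rho$ satisfies \eqref{eq:symbol} whenever $\Phi\in\Cn_2$.

\subsection{The sign of $\Phi'''$}

\begin{lemma}\label{third}
If $\Phi\in\Cn_6$, then $\Phi'''\le0$.
\end{lemma}

\begin{proof}
It suffices to treat $\Phi^\rho$, so we may assume \eqref{eq:symbol}. Fix $c>0$ and $y\in\R$. Lemma \ref{tests}(2), with $k=5$ and $v(x)=c+y^2+x^2$, gives $\int\Phi^{(5)}(c+y^2+x^2)\dd x\le0$. We integrate in $y$ and use polar coordinates:
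\[
0\ge\pi\int_c^\infty\Phi^{(5)}(u)\dd u=-\pi\Phi^{(4)}(c).
\]
So $\Phi'''$ is non-decreasing. By \eqref{eq:symbol} it has a finite limit $\ell$ at infinity, and it remains to show that $\ell\le0$.

As $\lambda\to\infty$, the functions $\lambda^{-3}\Phi(\lambda u)$ converge to $\ell u^3/6$. By \eqref{eq:symbol} their derivatives are locally uniformly bounded, so the convergence holds in $C^\infty(0,\infty)$. If $\ell>0$, it follows that $u^3\in\Cn_6$. However, for $w=1+a\cos x-b\cos2x$,
\[
\langle w_t^3\rangle=1+\tfrac32a^2e^{-t}+\tfrac32b^2e^{-4t}-\tfrac34a^2b\,e^{-3t}.
\]
When $a=1/2$ and $b=1/100$, the sixth derivative at $t=0$ equals $\frac34(0.5+0.8192-1.8225)<0$. Hence $\ell\le0$.
\end{proof}

\subsection{An inductive formula for quartic data}

Let $\Psi(u)=-u^2\log u$, so that
\begin{equation}\label{eq:Psi}
\Psi^{(j)}(u)=2(-1)^j(j-3)!\,u^{2-j},\qquad j\ge3 .
\end{equation}
Define polynomials by $Q_0(\omega)=21-36\omega+16\omega^2$ and
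\begin{equation}\label{eq:rec}
Q_{k+1}=\big(2k-5+(2k-1)\omega-8\omega^2\big)Q_k+(4\omega^2-4\omega-2)\,\omega\,Q_k' .
\end{equation}

\begin{proposition}\label{quartic}
Let $q=x^4+bx^2+r^2$ with $b>2r>0$. Put $y=b+2r$ and $\omega=y/(4r)$. For $k\ge5$,
\[
\Lambda_k(\Psi,q)=-\frac{2^k\pi}{315}\,y^{9/2-k}\,\omega^{-2}Q_k(\omega).
\]
\end{proposition}

\begin{proof}
The integral converges, since its integrand is $O(|x|^{8-2k})$ by \eqref{eq:faa} and \eqref{eq:Psi}. The heat flow of $q$ is
\[
q_t=x^4+(b+6t)x^2+r^2+bt+3t^2 .
\]
We regard $b,r,y,\omega$ as functions of $t$ near $0$, and a dot denotes $\partial_t$. Write $q_t=(x^2+a_1^2)(x^2+a_2^2)$ with $a_1,a_2>0$. Then $a_1a_2=r$ and $(a_1+a_2)^2=y$.

\underline{Step 1}: reduction to an algebraic function. For $0<a<R$,
\begin{align*}
\int_{-R}^Rx^{2j}\log(x^2+a^2)\dd x={}&2\pi\int_0^a(iz)^{2j}\dd z+\int_{-R}^Rx^{2j}\log x^2\dd x\\
&+\sum_{n\ge1}\frac{2(-1)^{n-1}}{n(2j+1-2n)}\,a^{2n}R^{2j+1-2n}.
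\end{align*}
To see this, differentiate in $a$, divide $x^{2j}$ by $x^2+a^2$, and use
\[
\int_{-R}^R\frac{2a}{x^2+a^2}\dd x=2\pi-4\arctan(a/R).
\]
Multiply the identity by the coefficient of $x^{2j}$ in $q_t^2$, which has degree at most $4-j$ in $t$. Then sum over $j$ and over $a\in\{a_1,a_2\}$. The power sum $a_1^{2n}+a_2^{2n}$ is a polynomial in $t$ of degree at most $n$. So every term containing a positive power of $R$ has degree at most four in $t$, and is annihilated by $\partial_t^k$. The remaining series is $O(1/R)$ uniformly for complex $t$ near $0$, and so are its derivatives. Letting $R\to\infty$, we get
\[
\int_\R\partial_t^k\Psi(q_t)\dd x=-2\pi\,\partial_t^k\sum_{l=1}^2\int_0^{a_l}(a_1^2-z^2)^2(a_2^2-z^2)^2\dd z .
\]
The term $l=1$ equals $\frac8{315}a_1^5(a_1^4-6a_1^2a_2^2+21a_2^4)$. Adding the symmetric term gives $\frac8{315}G$, where
\[
G=y^{5/2}(y^2-9ry+21r^2)=\tfrac1{16}\,y^{9/2}\omega^{-2}Q_0(\omega).
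\]
Thus $\Lambda_k(\Psi,q)=-\frac{16\pi}{315}(-1)^k\partial_t^kG$ at $t=0$.

\underline{Step 2}: differentiation. From $\dot b=6$ and $2r\dot r=b$ we obtain
\[
\dot r=2\omega-1,\qquad\dot y=4(1+\omega),\qquad\dot\omega=\frac\omega y\,(4+8\omega-8\omega^2).
\]
By \eqref{eq:rec}, this gives
\[
\partial_t\big(y^{9/2-k}\omega^{-2}Q_k(\omega)\big)=-2\,y^{7/2-k}\omega^{-2}Q_{k+1}(\omega).
\]
The formula follows by induction on $k$.
\end{proof}

\begin{corollary}\label{negative}
For $q=x^4+12x^2+25$ we have $\Lambda_{10}(\Psi,q)<0$.
\end{corollary}

\begin{proof}
Here $\omega=11/10$. By Appendix \ref{app:pol}, $Q_{10}=-99225\,P_{10}$ and $P_{10}(11/10)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{periodic}}

Let $\Phi\in\Cn_{10}$, let $\Theta=\Phi^\rho$, and fix $c>0$. By Lemmas \ref{growth} and \ref{third}, $\Phi''\ge0$ and $\Phi'''\le0$. Hence $\Phi'''$ is integrable at infinity. By \eqref{eq:moll} with $i=3$, the function $u^{j-3}\Theta^{(j)}(u)$ is integrable on $(c,\infty)$ for every $j\ge3$. Put
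\[
\kappa=-\int_c^\infty\Theta'''(u)\dd u\ge0 .
\]
Repeated integration by parts gives
\[
\int_0^\infty s^{j-3}\Theta^{(j)}(c+s)\dd s=(-1)^j(j-3)!\,\kappa ;
\]
the boundary terms at infinity vanish along a sequence, by the integrability just noted. Let $\Theta_\lambda(u)=\Theta(c+\lambda u)$. Comparing with \eqref{eq:Psi}, we find for $j\ge3$ and $u>0$ that
\begin{equation}\label{eq:average}
\int_0^\infty\Theta_\lambda^{(j)}(u)\frac{\dd\lambda}{\lambda^3}=\frac\kappa2\,\Psi^{(j)}(u),\qquad
\int_0^\infty\big|\Theta_\lambda^{(j)}(u)\big|\frac{\dd\lambda}{\lambda^3}=C_j\,u^{2-j},
\end{equation}
with $C_j<\infty$.

Let $q$ be the quartic of Corollary \ref{negative}. Each $\Theta_\lambda$ belongs to $\Cn_{10}$ and satisfies \eqref{eq:symbol}. So $\Lambda_{10}(\Theta_\lambda,q)\ge0$ by Lemma \ref{tests}(2). Since $q$ has degree four, \eqref{eq:faa} reduces to
\[
\D^{10}\Theta_\lambda[q]=\sum_{j=5}^{10}\Theta_\lambda^{(j)}(q)\,B_j ,
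\]
where $B_j$ is a polynomial of degree at most $4j-20$ which depends only on $q$. As $q^{2-j}B_j=O(|x|^{-12})$, the second identity in \eqref{eq:average} justifies Fubini's theorem. The first one then yields
\[
0\le\int_0^\infty\Lambda_{10}(\Theta_\lambda,q)\frac{\dd\lambda}{\lambda^3}=\frac\kappa2\,\Lambda_{10}(\Psi,q).
\]
By Corollary \ref{negative}, $\kappa=0$. Since $\Theta'''\le0$ and $c$ is arbitrary, $\Theta'''$ vanishes identically. Letting the support of $\rho$ shrink to $\{1\}$ gives $\Phi'''=0$. \qed

\appendix

\section{Computation of the polynomials $Q_k$}\label{app:pol}

The recursion \eqref{eq:rec} sends $\omega^i$ to
\[
(2k-5-2i)\,\omega^i+(2k-1-4i)\,\omega^{i+1}+4(i-2)\,\omega^{i+2}.
\]
Write $Q_k=n_kP_k$. The table lists the coefficients of $P_k$ by increasing degree.

{\small
\[
\begin{array}{r|r|l}
k&n_k&P_k\\\hline
0&1&21,\,-36,\,16\\
1&-3&35,\,-77,\,44\\
2&63&5,\,-20,\,17\\
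3&-315&1,\,-15,\,21,\,1\\
4&-315&1,\,20,\,-86,\,-8,\,-7,\,4\\
5&-945&1,\,9,\,46,\,10,\,25,\,1,\,-36,\,16\\
6&-945&5,\,36,\,83,\,0,\,-105,\,-140,\,441,\,408,\,-880,\,320\\
7&-945&35,\,235,\,461,\,105,\,105,\,945,\,-1785,\,-10269,\,8040,\\
&&23120,\,-29120,\,8960\\
8&-14175&21,\,140,\,276,\,112,\,14,\,-56,\,-28,\,5488,\,4613,\,-37748,\\
&&-1232,\,87808,\,-80640,\,21504\\
9&-99225&33,\,225,\,472,\,276,\,54,\,54,\,60,\,-2412,\,-13551,\,42225,\\
&&130644,\,-284576,\,-219648,\,785664,\,-574464,\,135168\\
10&-99225&429,\,3036,\,6909,\,5280,\,1650,\,1320,\,330,\,2640,\,68145,\\
&&-56100,\,-2042007,\,738672,\,14280288,\,-13649280,\\
&&-27667200,\,54675456,\,-33386496,\,7028736
\end{array}
\]}

Horner's scheme for $P_{10}(11/10)$ involves only terminating decimals. Its successive values, computed exactly and rounded here to the nearest integer, are
\begin{gather*}
7028736,\ -25654886,\ 26455081,\ 1433389,\ -12072552,\ 1000481,\\
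1839201,\ -18886,\ -76875,\ -16417,\ -15419,\ -16631,\\
-16974,\ -17021,\ -13443,\ -7879,\ -5631,\ -5765 .
\end{gather*}
So $P_{10}(11/10)=-5764.6\ldots<0$.

\begin{remark}
There are two independent checks. At $\omega_*=(1+\sqrt3)/2$, the recursion becomes $Q_{k+1}(\omega_*)=(2k-9)(1+\omega_*)Q_k(\omega_*)$. This predicts $P_{10}(\omega_*)=9(1+\omega_*)^{10}P_0(\omega_*)\approx83102.6$, in agreement with the table. Also, for $q=(x^2+1)^2$ and $A=6x^2+2$, direct integration gives
\[
\Lambda_5(\Psi,q)=\int_\R\Big(\frac{4A^5}{q^3}-\frac{120A^3}{q^2}+\frac{1080A}{q}\Big)\dd x=3456\pi .
\]
This is the value of the formula in Proposition \ref{quartic} at $\omega=1$, $y=4$.
\end{remark}

\section{Proof of Proposition \ref{transfer}}\label{app:transfer}

We begin with a bound. Let $\nu\neq0$ be a positive measure on $\R^d$ giving mass at most $K$ to each unit ball, and let $u_t=\nu*\gamma_t$. Let $t$ range over a compact subset of $(0,\infty)$. The constants below depend on $\nu$ only through $K$.

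We have $u_t(x)\le C\exp(-c\operatorname{dist}(x,\operatorname{supp}\nu)^2)$ and $|\partial_t^i\gamma_t(x)|\le C(1+|x|)^{2i}\gamma_t(x)$. By H\"older's inequality, $|\partial_t^iu_t|\le C_{i,\theta}\,u_t^{1-\theta}$ for every $\theta\in(0,1)$. Taking $\theta$ small and using the chain rule and admissibility, we obtain for each $j\ge0$
\begin{equation}\label{eq:dom}
|\partial_t^j\Phi(u_t(x))|\le C\,u_t(x)^{\varepsilon/2}\le C'\exp\big(-c'\operatorname{dist}(x,\operatorname{supp}\nu)^2\big).
\end{equation}
By dominated convergence, $F_\Phi(\mu,\cdot)$ is smooth and (3) holds.

Given $w$, let $\nu_L$ have density $w(x_1)\mathbf 1_{[-L,L]^d}(x)$. On the cube $[-L+\sqrt L,L-\sqrt L]^d$, the difference $\nu_L*\gamma_t(x)-w_t(x_1)$ and its time derivatives tend uniformly to $0$ as $L\to\infty$. By \eqref{eq:dom}, the complement of this cube contributes $O(L^{d-1/2})$ to the integrals. Hence, for $j\geq0$ and $t>0$,
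\begin{equation}\label{eq:limit}
(2L)^{-d}\,\partial_t^j\int\Phi(\nu_L*\gamma_t)\longrightarrow\partial_t^j\langle\Phi(w_t)\rangle .
\end{equation}
Put $\lambda=\nu_L(\R^d)^{-1/d}$, and let $\mu_L$ have density $w(x_1/\lambda)\mathbf 1_{[-L,L]^d}(x/\lambda)$. This is a compactly supported probability measure, and
\[
F_\Phi(\mu_L,\lambda^2t)=\lambda^d\int\Phi(\nu_L*\gamma_t).
\]
So the assumed inequalities hold for $\nu_L$. By \eqref{eq:limit} they pass to $w_t$ for $t>0$, and then to $t=0$ by continuity. This proves the first part of (1). With $\Phi(u)=u^\alpha$ it proves (2).

Finally, let $d=1$ and $\Phi\in\Cn_k$. Given $\mu$ and $t>0$, put $w=\sum_{n\in\mathbb Z}p_t(\cdot+n\ell)$. Apply \eqref{eq:dom} to the periodisation of $\mu$. Dominated convergence gives
\[
\int_{-\ell/2}^{\ell/2}\D^k\Phi[w]\dd x\longrightarrow\partial_t^kF_\Phi(\mu,t)\qquad(\ell\to\infty),
\]
and $(S_k)$ follows. \qed

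\begin{thebibliography}{99}

\bibitem{CG} F. Cheng and Y. Geng, Higher order derivatives in Costa's entropy power inequality, \emph{IEEE Trans. Inform. Theory} 61 (2015), 5892--5905.

\bibitem{GS} Y. Gu and M. Sellke, A counterexample to the Gaussian completely monotone conjecture, arXiv:2605.11656.

\bibitem{Hung} L.-C. Hung, Generalization of completely monotone conjecture for Tsallis entropy, preprint, 2022.

\bibitem{JM} A. J\"ungel and D. Matthes, An algorithmic construction of entropies in higher-order nonlinear PDEs, \emph{Nonlinearity} 19 (2006), 633--659.

\bibitem{Lau} R. S. Laugesen, New dissipated energies for the thin fluid film equation, \emph{Commun. Pure Appl. Anal.} 4 (2005), 613--634.

\bibitem{McK} H. P. McKean, Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas, \emph{Arch. Rational Mech. Anal.} 21 (1966), 343--367.

\bibitem{Sun} L. Sun, Concavity of Tsallis entropy and Tsallis entropy power along heat flow, arXiv:2601.12944.

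\bibitem{WY} H. Wu and L. Yu, On the concavity of R\'enyi entropy and R\'enyi entropy power along heat flows on manifolds, arXiv:2611.13040.

\bibitem{WYG} H. Wu, L. Yu and L. Guo, On the complete monotonicity of R\'enyi entropy, arXiv:2312.01819.

\bibitem{ZFGW1} J. Zou, L. Fan, J. Gao and J. Wang, A hexagonal counterexample to log-convexity of Fisher information along the heat flow, arXiv:2605.18081.

\bibitem{ZFGW2} J. Zou, L. Fan, J. Gao and J. Wang, An explicit family of log-concave counterexamples to the Gaussian completely monotone conjecture, arXiv:2608.30275.

\end{thebibliography}

\end{document}
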